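\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{proof}{\noindent {\sc Proof}.}{\hfill $\square$ \bigskip}
\newenvironment{proofof}{\noindent {\sc Proof of Theorem}}{\hfill $\square$ \bigskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}[1]{\langle #1\rangle}
\newcommand{\h}{\mathbf}

\title{A Complete Solution to the Honeymoon and Fourfold \\ Variants of the Oberwolfach Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the complete multigraph $4K_n$ can be decomposed into copies of any given 2-regular multigraph of order $n$. This settles the Oberwolfach Problem for $\lambda K_n$, for all orders and all cycle lengths, whenever $4$ divides $\lambda$. We also show that every such decomposition lifts to a solution of the Honeymoon Oberwolfach Problem. Hence the latter problem always has a solution, as conjectured by Lepine and \v{S}ajna.

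\medskip
\noindent {\em Keywords:} Oberwolfach Problem, Honeymoon Oberwolfach Problem, 2-factorization, complete multigraph.
\end{abstract}

\section{Introduction}

In Ringel's {\em Oberwolfach Problem}, $n$ guests take their meals at round tables of sizes $m_1,\ldots,m_t$, where $m_1+\ldots+m_t=n$, and any two guests are to be neighbours at exactly one meal. Equivalently, $K_n$ is to be decomposed into copies of a given 2-factor. This requires $n$ to be odd. For an even number of guests, one groups them into couples and changes the rule for spouses. Spouses are never neighbours in the {\em Spouse-Avoiding Variant} \cite{HuaKot}, and are neighbours twice in the {\em Spouse-Loving Variant} \cite{Bol}. The original problem has been settled for two tables \cite{Tra}, for $n\le 100$ \cite{DezFra,Mes}, and for $n$ above an unspecified bound \cite{Glo}, but none of these three problems has been solved completely.

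Lepine and \v{S}ajna \cite{LepSaj} introduced the extreme form of the Spouse-Loving Variant, in which spouses are neighbours at {\em every} meal. Their {\em Honeymoon Oberwolfach Problem} HOP$(2m_1,\ldots,2m_t)$, where all $m_i\ge2$, asks for a seating of $n=m_1+\ldots+m_t$ couples at tables of sizes $2m_1,\ldots,2m_t$ for $2n-2$ meals, so that spouses always sit together and any other two guests are neighbours exactly once. They conjectured that a solution always exists. Among the known cases are the following; see \cite{Akb} for recent work on a generalization.

\begin{theo}\cite{JerSaj,LepSaj}\label{thm:old}
HOP$(2m_1,\ldots,2m_t)$ has a solution if $m_1=\ldots=m_t$, or if $m_1+\ldots+m_t\le 20$.
\end{theo}

Contracting each couple to a vertex turns a solution into a 2-factorization of $4K_n$. The Oberwolfach Problem for $\lambda K_n$ has been studied in its own right. It is solved for uniform cycle lengths \cite{Gvo}, and for two cycles when $\lambda=2$ \cite{BatBry}; further cases appear in \cite{AlsBry,BurDan}. Our main result solves it completely when $4|\lambda$. Cycles of length 2 are allowed.

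\begin{theo}\label{the:main}
Let $m_1,\ldots,m_t\ge 2$ be integers with sum $n$, and let $\lambda$ be a positive multiple of $4$. Then $\lambda K_n$ decomposes into 2-factors whose cycles have lengths $m_1,\ldots,m_t$.
\end{theo}

From this we deduce the conjecture of Lepine and \v{S}ajna.

\begin{theo}\label{the:hop}
HOP$(2m_1,\ldots,2m_t)$ has a solution for all integers $m_1,\ldots,m_t\ge2$.
\end{theo}

The main idea is to divide the guests into three sets and the meals into three phases. In each phase, one set keeps its seats while the other two rotate. The stationary guests let us join paths into cycles in any way we like, so the cycle lengths hardly matter. For $n\equiv1\pmod 3$ this gives a short proof (Lemma~\ref{lem:1}). For other orders the phases have unequal lengths, and a few edges must be corrected.

We use several classical ideas: Walecki's zigzag path, detachment of vertices (applied to the Oberwolfach Problem in \cite{HilJoh}), and filling the holes of a frame \cite{Sti}. Some of the results we cite were obtained by computer. The new constructions can all be checked by hand.

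\section{Preliminaries}

Graphs may have parallel edges, and we add and subtract them as formal sums of edges. We write $F=[m_1,\ldots,m_t]$ for the 2-regular graph with cycle lengths $m_1,\ldots,m_t\ge2$, with exponents denoting repetition. Its order is $n=|F|$. An {\em $F$-factorization} is a decomposition into spanning copies of $F$. We call $F$ {\em solvable} if $4K_n$ has an $F$-factorization.

\begin{theo}\label{thm:known}
$F$ is solvable in each of the following cases:
\begin{enumerate}
\item $n\le 20$, or all cycles of $F$ have the same length (Theorem~\ref{thm:old});
\item $n$ is odd, $21\le n\le39$, and $F$ has no 2-cycle \cite{DezFra};
\item $F$ is bipartite and has no 2-cycle \cite{Bol,BryDan};
\item $F$ is bipartite, $n\equiv2\pmod4$, and $n>6$ \cite{BurDan}.
\end{enumerate}
\end{theo}

In the last three cases, the cited papers factorize $K_n$, both $K_n+I$ and $K_n-I$ (for a 1-factor $I$), and the complete symmetric digraph, respectively. Copies of these add up to $4K_n$.

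Let $G[2]$ be the graph obtained from $G$ by replacing each vertex with two vertices, and each edge with a copy of $K_{2,2}$.

\begin{theo}\cite{BryHor,Hag}\label{thm:hag}
For $m\ge4$, the graph $2K_m$ decomposes into $m$-cycles, and also into $(m-1)$-cycles. For $m\ge 3$, the graph $C_m[2]$ has an $F$-factorization for every bipartite $F$ of order $2m$ without 2-cycles.
\end{theo}

The next statement is part of a theorem of Bryant and Scharaschkin, as quoted in \cite{AlsBry}.

\begin{theo}\cite{BrySch}\label{thm:circ}
Let $F$ have order $N\ge10$ and no 2-cycle. Suppose that $F$ has a cycle of length at least $5$, or is one of $[3^4,4]$, $[3,4^3]$, $[3^3,4^3]$. Then the circulant graph on $\ZZ_N$ with differences $1,2,3,4$ has an $F$-factorization.
\end{theo}

A {\em 4-GDD} is a decomposition of a complete multipartite graph into copies of $K_4$, called blocks. The parts are called groups, and the list of their sizes is the type.

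\begin{theo}\cite{AbeBun,For,KreSti,WeiGe}\label{thm:gdd}
There exist 4-GDDs of types $3^56^1$, $3^46^2$, $3^56^2$, $3^79^1$, $3^76^19^1$, $3^912^1$, and $3^96^112^1$, and of type $6^um^1$ whenever $u\ge4$, $3|m$, and $0<m\le3(u-1)$.
\end{theo}

\section{Results}

We first show that Theorem~\ref{the:hop} follows from Theorem~\ref{the:main}.

\bigskip

\begin{proofof} \ref{the:hop}.
Take an $[m_1,\ldots,m_t]$-factorization of $4K_n$, and split the vertices into couples one at a time. To split $v$, form a graph $H$, with loops allowed, that has an edge $uu'$ for each factor in which the edges at $v$ are $vu$ and $vu'$. Unsplit vertices have degree 4 in $H$, and members of earlier couples have degree 2. Hence $H$ has an Eulerian orientation. If $uu'$ is directed from $u$ to $u'$, replace $uvu'$ with $uv'v''u'$ in that factor. For every other vertex $u$, each of $v'$ and $v''$ receives half of the edges $vu$. At the end, spouses are adjacent in every factor, and any other two vertices are adjacent exactly once.
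\end{proofof}

The same argument lets us merge cycles.

\begin{lemma}\label{lem:merge}
Suppose that $\alpha$ and $\beta$ lie on different cycles in each factor of a 2-factorization of a graph, and that each other vertex is joined equally often to $\alpha$ and to $\beta$. Then the graph has a 2-factorization in which these two cycles are replaced, in each factor, by one cycle on the union of their vertex sets.
\end{lemma}

\begin{proof}
Deleting $\alpha$ and $\beta$ leaves two paths in each factor. The graph with one edge joining the ends of each such path has even degrees. Take an Eulerian orientation, and join $\alpha$ to all tails and $\beta$ to all heads.
\end{proof}

\subsection*{Cuttings and phases}

To {\em cut} a cycle is to divide it into segments, each consisting of one vertex, called a {\em post}, followed by a nonempty path, called a {\em piece}. The {\em size} of a piece is its number of vertices. Pieces of size 1, size 2, and size at least 3 are called {\em points}, {\em bars}, and {\em long pieces}. In a {\em cutting} of $F$ every cycle is cut, except that some 2-cycles may be left whole. These count as pieces too, and are called {\em digons}. All pieces other than points are {\em nontrivial}. We may permute and reverse the pieces within a cycle without changing its length.

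We often begin by {\em reserving} some consecutive segments of a cycle. The rest of that cycle, if nonempty, will have at least two vertices, and is called an {\em arc}. Arcs must be cut, and the length of an arc is its number of vertices. Thus we consider lists $G$ whose {\em items} are cycles or arcs. If $G$ has total length $N$ and has $q$ items of odd length, put
$$y(G)=\frac{N-3q}{2}.$$
Then $y(G)\ge0$ and $y(G)\equiv-N\pmod3$. A cutting of $G$ with $f$ posts has {\em excess} $x=3f-N$, and its pieces have $(N-2x)/3$ edges in total. A path of size $s$ contributes $2-s$ to the excess, and a digon contributes $-2$.

\begin{lemma}\label{lem:cut}
Let $G$ have total length $N$ and contain $h$ arcs of length $2$. If $x\equiv-N\pmod3$ and $h-2\le x\le\max\{2,y(G)\}$, then $G$ has a cutting of excess $x$ with all pieces of size at most $4$.
\end{lemma}

\begin{proof}
An item of length $\ell$ has such a cutting with any number of posts from $\lfloor \ell/3\rfloor$ to $\lfloor \ell/2\rfloor$, except that an arc of length 2 needs one post. So the excess runs in steps of 3 from a value at most $h$ up to $y(G)\ge0$.
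\end{proof}

A {\em chain} is an ordering $P_1,\ldots,P_\nu$ of the nontrivial pieces in which the digons come first. The odd-numbered pieces form the {\em family} $X$, and the even-numbered pieces form the family $Y$. A {\em labelling} in $\ZZ_p$ maps the vertices of each family injectively into $\ZZ_p$. It has {\em surplus} 0 if the differences on the edges of the chain are, up to sign, $1,2,\ldots,p-1$. It has surplus 2 if two further 1's occur, and surplus $-2$ if $1$ and $p-1$ are omitted. Translating or negating the labels of one family preserves the surplus.

A chain is {\em rich} if one of the following holds:
\begin{enumerate}
\item[(i)] $P_1,P_2,P_3$ are digons;
\item[(ii)] $P_1,P_2$ are digons and $P_{\nu-1},P_\nu$ are bars;
\item[(iii)] $P_{\nu-1}$ is long, and either there is exactly one digon, or there is no digon, $\nu\ge4$, and $P_2$ is long.
\end{enumerate}

\begin{lemma}\label{lem:label}
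A chain with $p-1+\sigma$ edges has a labelling in $\ZZ_p$ of surplus $\sigma$ if $\sigma\in\{0,-2\}$, or if $\sigma=2$ and the chain is rich. In the latter case:
\begin{itemize}
\item for type (i), the digons $P_1$ and $P_2$ have difference $1$;
\item for types (ii) and (iii), each of $P_{\nu-1}$ and $P_\nu$ has a terminal edge of difference $1$;
\item for type (iii), some piece has an internal vertex whose neighbours have consecutive labels.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_0,z_1,\ldots,z_{p-1}$ be the zigzag $0,1,-1,2,-2,\ldots$. Then $z_i-z_{i-1}=\pm i$ and $z_{i+2}-z_i=\pm1$. To {\em lay} pieces is to place them along the zigzag, each starting where the previous one ends, with a digon occupying one step. Pieces of the same family then receive disjoint sets of labels.

Suppose that there are $g$ digons. For $\sigma=0$, lay the chain from $z_0$ to $z_{p-1-g}$. For $\sigma=-2$, lay it from $z_1$ to $z_{p-2-g}$. A digon of difference $i$ also supplies the missing difference $p-i$.

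Let $\sigma=2$. For type (i), omit $P_1$; for type (ii), omit $P_{\nu-1}$ and $P_\nu$. Lay the rest from $z_0$. At least two digons are laid, so $z_{p-2}$ and $z_{p-1}$ are unused. Give these two labels to each omitted piece.

For type (iii), we make a reduction at each end of the chain and lay the result along the whole zigzag. At the start, proceed as follows.
\begin{itemize}
\item If $P_1$ is a digon, its second edge already gives an extra difference 1.
\item If $P_1$ is a bar, omit it, and afterwards label it $z_0z_1$. This is possible because $P_2$ is long.
\item If $P_1$ is long, shorten $P_2$ by one edge. It then starts at some $z_j$ with $j\ge2$, and we afterwards extend it by the edge $z_{j-2}z_j$.
\end{itemize}
At the other end, apply the mirror image of the second or third rule to $P_\nu$ and $P_{\nu-1}$. Each end supplies one extra difference 1. The required internal vertex is $z_{p-2}$, on the long piece laid last.
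\end{proof}

All labellings below are the ones constructed in this proof.

Let $S$ and $T$ be disjoint copies of $\ZZ_p$, called {\em sides}. A {\em layout} is a copy of $F$, with a cutting, in which every piece lies within one side and the pieces cover $S\cup T$. Its $p$ {\em translates} are obtained by adding a constant to all labels and fixing the posts. A {\em phase} consists of the $2p$ translates of two layouts with the same set of posts. Over the translates of one layout, a post with $i$ edges to $S$ is joined $i$ times to every vertex of $S$.

Suppose that a cutting of $F$ has $n-2p$ posts and a chain labelled with surplus $\sigma$. Assign the points to the labels unused by the two families, in any way. Put $X$ on $S$ and $Y$ on $T$ in one layout, and do the opposite in the other. We call the resulting phase {\em balanced}. It joins every post twice to every vertex of $S\cup T$. On $S$ it induces $2K_S+\sigma C_S$, where $C_S$ is the cycle joining consecutive labels, and likewise on $T$.

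\begin{lemma}\label{lem:1}
If $n=3k+1$, then $F$ is solvable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}, $F$ has a cutting of excess 2. It has $k+1$ posts and its pieces have $k-1$ edges, so any chain has a labelling of surplus 0 in $\ZZ_k$. Partition the vertices into three $k$-sets and a vertex $\infty$. For each of the three sets, take a balanced phase whose posts are that set and $\infty$, and whose sides are the other two sets. Every pair of vertices is joined twice in each of two phases, and not at all in the third.
\end{proof}

For the other orders we need rich chains.

\begin{lemma}\label{lem:rich}
Let $G$ have total length $N\ge14$, with $N\equiv2\pmod3$ and $y(G)\ge4$. Suppose that $G$ contains $g$ cycles of length 2 and $h\le1$ arcs of length 2. Then $G$ has a cutting of excess $-2$ with a rich chain, except possibly when $g=0$ and either
\begin{itemize}
\item $h=0$ and the lengths in $G$ are $[4,5,5]$, $[3,5,6]$, or $[5,9]$; or
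\item $h=1$, and $N=14$, or the other lengths are $[5^3]$, or the other lengths all lie in $\{3,6\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The pieces will have $(N+4)/3\ge6$ edges.

{\sc Case $g\ge1$.} If $g\ge3$ and $y(G)\ge7$, take three digons and cut the rest with excess 4. If $g\ge2$ and $y(G)=4$, take two digons and cut the rest with as many posts as possible. This gives two points and $(N-8)/3\ge2$ bars.

Otherwise $g\le2$. Take one digon, and make points of the other items of length 2. The remaining items must be cut with excess $1-g-h\in\{0,-1,-2\}$. If this is negative, Lemma~\ref{lem:cut} gives a cutting, which must have a long piece. If it is zero, first reserve a piece of size 4 from an item of length 5, or of size 3 from some other item of length at least 4. Such an item exists since $y(G)\ge4$. The paths have at least four edges in total and at most three each, so there is a chain of type (iii).

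{\sc Case $g=0$.} We need two long pieces and $\nu\ge4$. Start by cutting each item of length $\ell$ into bars, together with one piece of size 3 if $\ell\equiv1\pmod3$, and one point if $\ell\equiv2\pmod3$. Let $c_i$ count the items with $\ell\equiv i\pmod 3$. The excess is $c_2-c_1\equiv1\pmod3$.

If $c_2-c_1\le-2$, replace $(c_1-c_2-2)/3$ of the long pieces with two points each. At least two long pieces remain. No piece has more than two edges, so $\nu\ge4$ unless the lengths are $[2,4^3]$, which is excluded.

If $c_2-c_1\ge1$ and $c_2\ge2$, replace a point and a bar with a piece of size 4 in each of $(c_2-c_1+2)/3\le c_2-1$ items. There are now at least two long pieces, and $\nu=\sum\lfloor\ell/3\rfloor$. This is at least 4 unless the lengths are $[4,5,5]$ or $[2,5^3]$, or $h=1$ and $N=14$.

Finally, let $(c_1,c_2)=(0,1)$, and let $\ell$ be the length of the item containing the point. If $\ell\ge8$, replace the point and two bars with two pieces of size 3; then $\nu=(N-2)/3\ge 4$. If $\ell=5$, recut this item as one piece of size 4, and in another item of length at least 6 replace two bars with pieces of sizes 1 and 3. If $\ell=2$, replace three bars with pieces of sizes 3 and 4 in an item of length at least 9. In the last two cases $\nu=(N-5)/3$, and the lists with $N=14$ are excluded.
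\end{proof}

\subsection*{Unbalanced phases}

Let $F_0$ be the graph obtained from $F$ by deleting all triangles. We call $F$ {\em exceptional} in the following cases.
\begin{enumerate}
\item[(E1)] $F_0$ is one of $[2]$, $[5]$, $[8]$, $[2,6]$, $[5,6]$.
\item[(E2)] $y(F)=3$; that is, $F_0$ is one of $[6]$, $[9]$, $[2,4]$, $[2,7]$, $[4,5]$, $[5,7]$, $[2^3]$, $[2^2,5]$, $[2,5^2]$, $[5^3]$.
\item[(E3)] $F_0$ is one of $[12]$, $[2,10]$, $[5,10]$, $[4,8]$, $[6^2]$, $[6,9]$, $[2,4,6]$, $[4^3]$.
\item[(E4)] $F$ is one of $[2,4,5^3]$, $[2,3,5^2,6]$, $[5^3,9]$, $[3,5^3,6]$, $[3^2,6^3]$, $[3,6^2,9]$, $[4^2,5^2,6]$, $[4,5^4]$, $[3^2,5^2,8]$, $[3,5,8^2]$, $[5^2,6,8]$, $[3^2,8^3]$.
\end{enumerate}
We call $F$ {\em generic} if it is not exceptional, is not covered by Theorem~\ref{thm:known}, and has a cycle length outside $\{2,4,6\}$. A generic $F$ has $y(F)\ge4$ if $n\equiv2\pmod3$, and $y(F)\ge6$ if $3|n$.

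A {\em kernel} is a set of reserved pieces, divided into {\em light} and {\em heavy} ones, as in Table~\ref{tab:ker}. The cycles containing it form its {\em host}, and $G$ now denotes the rest of $F$. In every kernel, the light and the heavy pieces have the same total size, and the light pieces outnumber the heavy ones by one.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|c|}\hline
Row & Host & Sizes of pieces, cycle by cycle & Excess\\ \hline
1 & odd cycle of length $\ge7$ & $(1,1,\h2,*)$ & 2\\
2 & $[3,4]$ & $(\h2),(1,1)$ & 2\\
3 & even cycle of length $\ge10$ & $(1,1,\h2,*)$ & 2\\
4 & $[2,5]$ & $(1),(1,\h2)$ & 2\\
5 & $[2,2,3]$ & $(1),(1),(\h2)$ & 2\\
6 & $[2,8]$ & $(1),(1,\h2,*)$ & 2\\ \hline
7 & $[4,5]$ & $(\h3),(1,2)$ & 0\\
8 & $[3,5,5]$ & $(\h2),(1,2),(1,\h2)$ & 2\\
9 & $[5,8]$ & $(1,2),(1,\h2,\h2)$ & 2\\
10 & $[3,8,8]$ & $(\h2),(1,2,2),(1,\h2,\h2)$ & 2\\
11 & $[5,5,5]$ & $(1,2),(2,\h1),(\h4)$ & 0\\
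12 & $[3,6]$ & $(2),(1,\h3)$ & 0\\
13 & $[5,6]$ & $(\h4),(1,3)$ & $-2$\\
14 & $[9]$ & $(1,2,\h3)$ & 0\\ \hline
\end{tabular}
\caption{Kernels. Heavy pieces are in bold, and $*$ marks the remaining arc, if any.}\label{tab:ker}
\end{table}

Every generic $F$ contains a host. Indeed, if $F$ has a triangle but no host, then $F_0$ is empty, $[2]$, $[5]$, or $[8]$. If it has an odd cycle but no triangle and no host, then it is $[5]$ or $[5^2]$. A bipartite generic $F$ contains the host in row 3 or row 6.

Unless stated otherwise, we use the first row that applies. This has the following consequences. In rows 7, 11, and 13, $F$ has no cycle of length 2 or 3, so $y(F)\ge n/5$. In rows 8--10, all cycle lengths lie in $\{3,5,6,8\}$. In rows 11 and 13, they lie in $\{5,6\}$. In row 12, they lie in $\{3,6\}$, apart from at most one cycle of length 2, 5, or 8.

Take a kernel, and a cutting of $G$ with a chain, so that $F$ has $n-2p$ posts. The {\em heavy chain} is obtained by inserting two consecutive copies of each nontrivial heavy piece, somewhere after the digons. The {\em light chain} is defined in the same way. Each family gains one copy of each inserted piece, and the heavy chain has two more edges than the light chain. Suppose that both are labelled in $\ZZ_p$.

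Give each family one point of $G$ for each label it leaves unused in the heavy labelling, after setting one label aside for the heavy point in row 11. The internal labels of an inserted piece are unused by the other family. So setting a label aside is possible, and a long heavy piece always provides each family with at least one point of $G$. Now $X$ and $Y$ partition the pieces of $G$, and each of them fills one side when combined with either the heavy or the light pieces. Define two layouts:
\begin{center}
\begin{tabular}{c|c|c}
& heavy side & light side\\ \hline
first layout & $X$ and the heavy pieces & $Y$ and the light pieces\\
second layout & $Y$ and the heavy pieces & $X$ and the light pieces
\end{tabular}
\end{center}
The heavy labelling is used on the heavy side, and the light labelling on the light side. The translates induce $2K_S+\sigma C_S$ on each side $S$, where $\sigma$ is the surplus of its labelling. A post is {\em light} or {\em heavy} in a layout if both of its edges go to that side, and is {\em mixed} otherwise. The number of mixed posts is even.

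\begin{lemma}\label{lem:unb}
The pieces can be ordered within their cycles, and the posts of the two layouts identified, so that one {\em special} post is joined four times to each vertex of the light side, and every other post is joined twice to each vertex of both sides. Any prescribed light post of either layout can be made special.
\end{lemma}

\begin{proof}
We first make the number of mixed posts the same in both layouts. This is automatic on cycles lying wholly in the kernel or wholly in $G$. The 8-cycle in row 6 has three pieces, and two mixed posts in each layout.

In rows 1 and 3, order the pieces of the arc so that the first and last are in the same family, and order the kernel as point, point, bar. This fails only if the arc consists of two pieces from different families, and then we order the kernel as point, bar, point. Either way, exactly one of the two posts between the kernel and the arc is mixed in each layout.

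Let layout $i$ have $l_i$ light and $h_i$ heavy posts, so that $l_1+h_1=l_2+h_2$. The difference $l_i-h_i$ is the number of paths on the light side minus the number on the heavy side. Hence $(l_1-h_1)+(l_2-h_2)=2$, and so $l_1=h_2+1$ and $l_2=h_1+1$. Identify one light post from each layout. Match the remaining light posts with heavy posts, and mixed posts with mixed posts.
\end{proof}

We call the resulting phase {\em unbalanced}.

\subsection*{Orders congruent to 0 or 2 modulo 3}

Let $n=3k+2$ and $r=k$, or let $n=3k$ and $r=k-1$. Partition the vertices into $A=\{A_1,\ldots,A_r\}$, $B=\{B_1,\ldots,B_r\}$, a $k$-set $C$, and $\{a,b\}$. The subscripts label $A$ and $B$ by $\ZZ_r$. They also label $A^+=A\cup\{a\}$ and $B^+=B\cup\{b\}$ by $\ZZ_{r+1}$, with $a$ and $b$ labelled 0. Let $\tau$ be the permutation that interchanges $A_i$ with $B_i$ and $a$ with $b$, and fixes $C$.

We use a balanced Phase I, an unbalanced Phase II with special post $a$, and Phase III, the image of Phase II under $\tau$. The parameters are as follows, with each surplus in parentheses.
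\begin{center}
\begin{tabular}{|c|c|c|c|l|}\hline
$n$ & Phase & Posts & Excess & Sides\\ \hline
$3k+2$ & I & $C$ & $-2$ & $A^+$ $(2)$, $B^+$ $(2)$\\
& II & $A\cup\{a,b\}$ & $4$ & heavy $C$ $(0)$, light $B$ $(-2)$\\ \hline
$3k$ & I & $C\cup\{a,b\}$ & $6$ & $A$ $(-2)$, $B$ $(-2)$\\
& II & $A\cup\{a\}$ & $0$ & heavy $B^+$ $(2)$, light $C$ $(0)$\\ \hline
\end{tabular}
\end{center}
In both cases the three phases consist of $2n-2$ copies of $F$. Apart from the surplus terms, they join every pair four times, except that $a$ and $b$ are not joined. Their sum is therefore $4K_n+D$, where
$$D=2(aA_1+aA_r-A_1A_r)+2(bB_1+bB_r-B_1B_r)-4ab.$$
It remains to choose the phases so that $D$ can be removed without changing any cycle lengths.

\begin{lemma}\label{lem:2}
If $F$ is generic and $n=3k+2$, then $F$ is solvable.
\end{lemma}

\begin{proof}
Here $n\ge23$.

{\sc Phase I.} This phase exists by Lemmas~\ref{lem:rich} and~\ref{lem:label}. Suppose that its chain has type (ii) or (iii). By translating and negating the families, arrange that in translate $j$ of {\em each} layout the two terminal edges of difference 1 are $A_jA_{j+1}$, with end $A_{j+1}$, and $B_{j+1}B_j$, with end $B_j$. Here subscripts are read in $A^+$ and $B^+$. The posts adjacent to these ends exchange roles between the two layouts.

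Interchange the vertices $A_{j+1}$ and $B_j$ in both translates. The edges at the posts are unchanged in total, and $2(A_jA_{j+1}+B_jB_{j+1})$ is replaced with $2(A_jB_j+A_{j+1}B_{j+1})$. For a chain of type (i), give both digons of difference 1 the labels $0,1$, and make the same replacement of 2-cycles in one layout only. Doing this for $j=0$ and $j=r$ reduces $D$ to
$$D'=2(A_1B_1+A_rB_r-A_1A_r-B_1B_r).$$

{\sc The cutting for Phase II.} We claim that the kernel and the cutting can be chosen so that one of the following holds.
\begin{enumerate}
\item[(a)] The kernel is from row 1, 2, 3, or 5, and $G$ contains a triangle, with bar $P$.
\item[(b)] Some item of $G$ contains a point and a nontrivial piece $P$.
\item[(c)] Two points of $G$ lie in one item, or on two 2-cycles.
\end{enumerate}
If the kernel has no long heavy piece, we also require that $G$ have a nontrivial piece other than $P$ in (a) and (b), and a long piece or a digon in (c).

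In rows 1--6, $G$ must be cut with excess 2, and its pieces then have $(n-11)/3\ge4$ edges. If some kernel satisfies (a), we use it. Assume that none does, and use the first applicable row.

Suppose that this is one of rows 1--6. If $G$ has an item of length $\ell\ge5$, reserve from it a point and a bar, or a point and a piece of size 3 if $\ell=6$. Lemma~\ref{lem:cut} completes the cutting, and (b) holds. If all items have length at most 4, take any cutting of excess 2. If it has a long piece or a digon, then it has at least three points, and (c) holds. Otherwise $G$ has two points and at least four items of length 3, of which at least three are triangles. Then (a) was available after all: in rows 4 and 6, the two points come from a 4-cycle or two 2-cycles.

In rows 8--10, $G$ contains two more cycles of length 5 or 8, since $n\equiv2\pmod3$. Reserving a point and a bar from each gives (b).

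In rows 7, 11, and 12, we need excess 4. Here $y(F)\ge7$, by the bound $y(F)\ge n/5$ or because (E1) is excluded, so $y(G)\ge4$. In row 13 we need excess 6, and $G=[6^j]$ with $j\ge2$. In these rows Lemma~\ref{lem:cut} gives a cutting with at least four points, so (b) or (c) holds. This proves the claim.

{\sc The chain for Phase II.} Insert the kernel pieces directly after the digons. In (a) and (b), put $P$ next to last if $G$ has another nontrivial path, and last otherwise, and let $Z$ be its family. In (c), put a long piece of $G$ last if there is one, and let $Z$ be the family not containing the last piece.

In the heavy labelling, each of the following provides $Z$ with a different point of $G$:
\begin{itemize}
\item the final vertex of the last piece, if that piece is not in $Z$;
\item an internal vertex of the last piece, if that piece is long and not in $Z$;
\item the label $z_{k-1}$, if there is a digon;
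\item a long heavy piece of the kernel.
\end{itemize}
So $Z$ receives at least one point in (b), and at least two in (c). Let these include the points named there.

Now consider the light labelling. In (a) and (c), the consecutive labels $z_{k-2},z_{k-1}$ are unused by $Z$. Give them to the two light points of the kernel in (a), and to the two named points in (c). In (b), let $P$ end at $z_j$. Give the named point the label $z_{j+2}$ if $j\le k-3$, and $z_{k-1}$ if $j=k-2$.

Thus the layout with $Z$ on the light side has two pieces with consecutively labelled ends. These pieces lie on one cycle, or on two 2-cycles. Orient the cycles, and place each of the two pieces so that this end comes first.

Some light post of this layout precedes neither piece. In (a), take the post of the triangle. In (b) and (c), take a light post on the host, which exists by Table~\ref{tab:ker}. (If the kernel was ordered as point, bar, point, take the light post between the kernel and the arc. That arc contains neither of our two pieces.) Make this post $a$.

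In a suitable translate, the two ends are $B_1$ and $B_r$. Name the posts preceding them $A_1$ and $A_r$, respectively. If they lie on one cycle, then replacing $A_1B_1+A_rB_r$ with $A_1A_r+B_1B_r$ merely reverses a stretch of that cycle. Do this in Phase II and in Phase III. If they lie on two 2-cycles, replace these with the 2-cycles $(A_1,A_r)$ and $(B_1,B_r)$ in Phase II only. Either way, $D'$ is removed.
\end{proof}

\begin{lemma}\label{lem:0}
If $F$ is generic and $n=3k$, then $F$ is solvable.
\end{lemma}

\begin{proof}
{\sc Phase II.} We need a kernel and a cutting of $G$ with a rich chain, of total excess 0.

In rows 1--6, apply Lemma~\ref{lem:rich} to $G$, which has length $n-7$. We have $y(G)=y(F)-2$, except that $y(G)=y(F)-5$ in rows 3 and 6. In those two rows $y(F)\ge9$: if $y(F)=6$, then row 3 gives a case of (E3), and row 6 is preceded by row 4 or 5. So $y(G)\ge4$. If $n=21$, then $F$ has a 2-cycle, and the exceptions in Lemma~\ref{lem:rich} arise only for $[2,4,5^3]$ and $[2,3,5^2,6]$. If $n\ge24$, they arise only for $[5^3,9]$ and $[3^i,6^j,9]$. The first three are in (E4). For $[3^i,6^j,9]$ we use row 14 instead.

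In rows 7--14, $F$ has no 2-cycle, so $n=24$, $n=30$, or $n\ge36$. Row 13 does not occur, since $3|n$. Every non-bipartite, non-uniform $F$ of order 24 that reaches these rows is listed in (E2)--(E4). Hence $n\ge30$. In rows 10 and 11 we have $n\ge36$, since $[3^2,8^3]$ and $[5^6]$ are not generic.

In rows 8--10, $G$ has length at least 17 and $y(G)\ge4$. (In row 9, $y(F)=6$ would give $F_0=[5^2,8]$, which belongs to row 8. In row 10, there is a third 8-cycle.) So Lemma~\ref{lem:rich} applies.

In rows 7, 11, 12, and 14, we have $y(F)\ge9$, because $y(F)>n/5$ or because (E3) is excluded. Thus $y(G)\ge6$. Reserve two points of $G$, either from one 4-cycle or from two cycles of length at least 5. What remains has length at least 17, has $y\ge4$, and has no arc of length 2. So Lemma~\ref{lem:rich} applies to it.

Insert the kernel pieces directly after the digons, or after $P_2$ if there are none. The heavy chain is then rich, and Phase II exists.

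{\sc Exchanges.} Put
$$\Delta_i=aA_i-bA_i+bB_i-aB_i\qquad(1\le i\le r).$$
An {\em exchange} interchanges $a$ and $b$ in one factor of Phase II and in its image in Phase III. The neighbours of $a$ in Phase II lie in $C$, so the changes to edges at $C$ cancel. Each neighbour $B_i$ of $b$ in the chosen factor contributes $-\Delta_i$ to the sum of all factors, and each neighbour $A_i$ contributes $+\Delta_i$.

If $F$ has at most one 2-cycle, then the heavy chain has type (iii). By Lemma~\ref{lem:label}, some factor of Phase II then contains $B_ubB_{u+1}$, where $1\le u<r$. So one exchange subtracts $\Delta_u+\Delta_{u+1}$.

{\sc Phase I.} This phase needs a cutting of excess 6. In each case below, Lemma~\ref{lem:cut} completes the stated reservations to such a cutting. Subscripts are now read in $\{1,\ldots,r\}$. The label $z_0=0$ is unused by both families, and $z_1=1$ is unused by $Y$.

\medskip

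{\sc Case 1: $F$ has at least two 2-cycles.} Reserve a point on each of two 2-cycles, with posts $a$ and $b$. Choose the first layout so that its translate $j$ contains the 2-cycles $(a,A_j)$ and $(b,A_{j+1})$, and a point $B_j$. Let the second layout be its image under $\tau$.

In translate $r$, replace the two 2-cycles with $(a,b)$ and $(A_r,A_1)$. In translate 1, interchange $A_1$ and $B_1$. Make the $\tau$-images of these changes in the second layout. The changes at the posts in $C$ cancel, and the total change is $-D$.

\medskip

In the remaining cases, $F$ has at most one 2-cycle. If it has one, we reserve a point on it, so there are no digons.

\medskip

{\sc Case 2: $F$ has an odd cycle of length $\ell\ge5$.} If $\ell=5$, reserve a point and a bar from it. Put the bar first in the chain, so that it is labelled $\{1,-1\}$, and give the point the label 0 in $X$. If $\ell\ge7$, reserve two points and a bar. The chain has $k-4\ge3$ edges, so we can put this bar second. It starts at some $z_i$ with $i\ge2$. The labels $z_0,\ldots,z_i$ form an interval with $z_i$ at one end. Give the two points the two labels next to $z_i$ in this interval, in $Y$.

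In both cases, we can choose the first layout so that its translate $j$ contains the path $A_{j-1}aA_jbA_{j+1}$. Let the second layout be its image under $\tau$. Replace this path with
$$A_{r-1}abA_rA_1\ \text{ if } j=r,\qquad A_rA_1baA_2\ \text{ if } j=1,\qquad A_{j-1}bA_jaA_{j+1}\ \text{ if } 2\le j\le u,$$
and make the $\tau$-images of these changes. The first two replacements turn $D$ into $\Delta_1+\Delta_2$. The third adds $\Delta_{j+1}-\Delta_{j-1}$ for each $j$. This leaves $\Delta_u+\Delta_{u+1}$, which one exchange removes.

\medskip

{\sc Case 3: all odd cycles of $F$ are triangles.} Since (E3) is excluded, $y(F)\ge9$. So the even cycles of length at least 4 have total length at least 16. Reserve two consecutive points on one of them, and a piece of size 3 on the same or another one. Put that piece first in the chain. Then $Y$ leaves $-1,0,1$ unused.

Choose the first layout so that its translate $j$ contains $A_jaB_jb$, where $A_j$ and $B_j$ are the reserved points. The cutting has at least seven points, so we may also take $A_{j-1}$ and $A_{j+1}$ to be points adjacent only to posts in $C$. In the second layout, interchange $A$ and $B$, but not $a$ and $b$.

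Swap the placements of the vertices of $B$ between translates $r$ and 1 of the first layout. This does not change their sum. One of these factors now contains $A_raB_1b$ and the point $A_1$; replace them with $A_rA_1ab$ and the point $B_1$. The other contains $A_1aB_rb$ and the point $A_r$; replace them with $A_1A_rab$ and the point $B_r$. Do the same in the second layout, with $A$ and $B$ interchanged. The changes at the posts in $C$ cancel, and $D$ becomes $\Delta_1+\Delta_r$.

We remove this with three exchanges. By Lemma~\ref{lem:label}, each layout of Phase II has a terminal edge of difference 1 on the heavy side. Negate a family if necessary, before fixing $u$, so that when the end of this edge is $b$, its neighbour on the edge is $B_1$ in one layout and $B_r$ in the other. The posts adjacent to these two ends are not light. They could be identified in Lemma~\ref{lem:unb} only if both are mixed, and we can avoid this because the number of mixed posts is even. Name them $A_u$ and $A_{u+1}$. The exchanges in these two factors add $\Delta_u-\Delta_1$ and $\Delta_{u+1}-\Delta_r$. The exchange at $B_ubB_{u+1}$, which is in a third factor, removes what is left.
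\end{proof}

\subsection*{The remaining 2-factors}

\begin{lemma}\label{lem:bip}
Suppose that all 2-regular graphs of order less than $n$ are solvable. If all cycle lengths of $F$ lie in $\{2,4,6\}$, then $F$ is solvable.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}, we may assume that $F$ has a 2-cycle and that $n=2m>20$ with $m$ even.

Suppose that $F$ has a second 2-cycle or a 4-cycle. Then every even number up to $n$ is the order of a union of cycles of $F$, so $F$ splits into two graphs of order $m$. Their solutions combine into an $F$-factorization of two disjoint copies of $4K_m$. For the remaining $4K_{m,m}$, fix one colour class of $F$, label the other by $\ZZ_m$, and take every translate twice.

Otherwise $F=[2,6^j]$. Write $4K_n=(4K_m)[2]+4I$. Decompose one copy of $2K_m$ into $m$-cycles. Their blow-ups will be treated last. Decompose the other copy into $m$ cycles of length $m-1$; each vertex is missed by exactly one of them. By Theorem~\ref{thm:hag}, the blow-up of such a cycle has two $[6^j]$-factors. Complete both with a 2-cycle on the missed pair. This uses up $4I$.

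It remains to factorize $(2K_m)[2]$, and we choose its $m$-cycles for this purpose. On $\ZZ_{m-1}\cup\{\infty\}$, take the translates of the zigzag closed through $\infty$. The blow-up of such a cycle has two $F$-factors, with the 2-cycles over any prescribed edge $vw$. To see this, contract $vw$, and take the two $[6^j]$-factors of H\"aggkvist's construction in which two 6-cycles meet at the contracted pair. Explicitly, over a path with pairs $\{x_i,x_i'\}$, $0\le i\le3$, these factors use
$$(x_0,x_1,x_2,x_3',x_2',x_1')\quad\text{and}\quad(x_0',x_1,x_2',x_3,x_2,x_1'),$$
respectively. Each factor then misses one vertex over $v$ and one over $w$, and we join these by a 2-cycle. The two 2-cycles cover a doubled perfect matching over $vw$ in place of $K_{2,2}$. Either matching can be obtained, by interchanging the two vertices over $v$.

We therefore need to pair up the $m-1$ Hamilton cycles along common edges, and to use opposite matchings there. Translates $i$ and $i+1$ share the edge of the zigzag from $z_0$ to $z_1$ only up to translation, so we use the edges at $\infty$: translates $i$ and $i+z_{m-2}$ share an edge at $\infty$, and $z_{m-2}=-(m-2)/2$ generates $\ZZ_{m-1}$. Thus the Hamilton cycles can be listed cyclically as $H_1,\ldots,H_{m-1}$, with consecutive ones sharing an edge at $\infty$. Since $m-1$ is odd, one of them needs an additional adjustment.

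Over the middle edge of any of the 3-edge paths above, the second factor may use $(x_0',x_1,x_2,x_3,x_2',x_1')$ instead. This also covers a doubled perfect matching in place of $K_{2,2}$, and either matching can be obtained by interchanging $x_1$ and $x_1'$ in both factors. Pair $H_1$ with $H_2$ along their common edge at $\infty$. Let $e$ be the middle edge of the 3-edge path of $H_1$ that begins at $\infty$. This is a terminal edge of its zigzag, so it has difference 1, and the other Hamilton cycle containing $e$ is $H_{m-3}$. Make the adjustment at $e$ in $H_1$, and put the 2-cycles of $H_{m-3}$ over $e$. Pair $H_3,\ldots,H_{m-4}$ consecutively, and pair $H_{m-2}$ with $H_{m-1}$, along their common edges at $\infty$. Choosing opposite matchings over each shared edge gives the required factorization.
\end{proof}

\begin{lemma}\label{lem:exc}
Suppose that all 2-regular graphs of order less than $n$ are solvable. If $F$ is exceptional, then $F$ is solvable.
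\end{lemma}

\begin{proof}
We may assume that $F$ is not covered by Theorem~\ref{thm:known}.

{\sc A frame construction.} Let $(d,s)=(2,1)$ in case (E1), $(d,s)=(6,6)$ if $F_0=[4^3]$, and $(d,s)=(3,3)$ in the other cases of (E2) and (E3). The cycle lengths of $F_0$ can be written as sums of 2's and 3's, with exactly $s$ 2's in total.

Suppose that there is a 4-GDD on $n-d$ points with a group $H_0$ of size $m\ge|F_0|-d$. Suppose also that every other group has size 3 or 6, and size 6 if $d=6$. Add a set $R$ of $d$ new vertices, and let $W=H_0\cup R$.

For each point $x$, the blocks through $x$, with $x$ deleted, form a triangle factor of the points outside the group of $x$. Take each of these twice. We obtain $2|H|$ triangle factors missing each group $H$, and together they join every two points from different groups four times.

For $H\ne H_0$, the graph $4K_{H\cup R}-4K_R$ decomposes into $2d-2$ triangle factors of $H$ and $2|H|$ factors of $H\cup R$. Each of the latter consists of triangles and $s$ 2-cycles, the 2-cycles passing through the same $s$ vertices of $R$. The decompositions are as follows. Note that the ten pairs of complementary triples factorize $4K_6$.
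\begin{itemize}
\item If $|H|=d$, factorize $4K_H$ into triangles and $4K_{d,d}$ into 2-cycles.
\item If $d=3$ and $|H|=6$, keep four triangle factors of $4K_6$. Extend each of the other twelve triangles by three 2-cycles matching the rest of $H$ with $R$. Each vertex of $H$ is missed by six of these triangles, so K\"onig's edge-colouring theorem lets us match it twice with each vertex of $R$.
\item If $R=\{\infty_1,\infty_2\}$, identify $H\cup\{\infty_2\}$ with $\ZZ_4$ or $\ZZ_7$. Take each translate of $(1,2,3)$, or of $(1,2,4),(3,5,6)$, twice. If the missed vertex is in $H$, join it to $\infty_1$ by a 2-cycle.
\end{itemize}

Combine the factors of $H\cup R$ with the triangle factors missing $H$, for all $H\neq H_0$. In the resulting factors, every cycle contains at most one vertex of $W$. Exactly $s$ vertices of $W$ always lie on 2-cycles, and the others always lie on triangles. Each vertex of $W$ is joined four times to each vertex outside $W$. Repeated use of Lemma~\ref{lem:merge} therefore turns all these factors into copies of $F$.

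What remains is $4K_W$, together with $2m+2d-2=2|W|-2$ triangle factors of the complement of $W$. Combine them with a solution on $W$ for the union of $F_0$ and $(|W|-|F_0|)/3$ triangles.

For $d\le3$, Theorem~\ref{thm:gdd} provides $m=6$ for $21\le n-d\le27$, $m=9$ for $30\le n-d\le36$, and $m\ge12$ for $n-d\ge39$. For $d=6$, it provides $m\in\{6,9\}$ for $n\ge36$. The cases left over, together with (E4), are those in Table~\ref{tab:st}.

\begin{table}[p]
\centering\small
\begin{tabular}{|c|c|p{8.2cm}|p{5cm}|}\hline
$n$ & $w$ & Starter & Cases\\ \hline
21&1& $(0,7,14)$, $(6,9,17)$, $(3,8,12)$, $(10,13,18)$, $(2,4)$, $(15,16)$, $(1,5,11)$ & $[2^3,3^5]$\\ \hline
21&1& $(0,7,14)$, $(6,9,17)$, $(3,8,12)$, $(10,13,18)$, $(2,4)$, $(15,16)$, $\p{19,5,1,11}$ & $[2^2,3^4,5]$\\ \hline
21&1& $(0,9,1,7,2)$, $(10,19,11,17,12)$, $(5,6)$, $(4,8,15,18,14)$, $\p{13,16,3}$ & $[2,4,5^3]$\\ \hline
21&1& $(0,9,1,7,2)$, $(10,19,11,17,12)$, $(5,6)$, $(3,13,16)$, $\p{4,8,15,18,14}$ & $[2,3,5^2,6]$\\ \hline
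30&1& $(0,14,1,13,2,12,3,11)$, $(4,18,5,17,7,16,8,9)$, $(19,20,26)$, $(21,23,27)$, $\p{15,10,6,28,25,22,24}$ & $[3^2,8^3]$\\ \hline
21&5& $(0,1,6)$, $(2,4,9)$, $(3,10,13)$, $\p{7,15}$, $\p{8,12}$ & $F_0\in\mathcal U\cup\{[2,4],[2,7]\}$\\ \hline
24&5& $(0,1,6)$, $(2,4,11)$, $(5,8,13)$, $(3,7,14)$, $\p{9,18}$, $\p{10,16}$ & $F_0\in\mathcal U$\\ \hline
27&5& $(0,5,10)$, $(1,2,9)$, $(4,6,13)$, $(8,11,17)$, $(3,15,19)$, $\p{7,18}$, $\p{12,20}$ & $F_0\in\mathcal U$\\ \hline
30&5& $(0,1,9)$, $(2,4,12)$, $(3,6,15)$, $(7,11,21)$, $(8,13,19)$, $(5,10,17)$, $\p{16,23}$, $\p{14,20}$ & $F_0\in\mathcal U$\\ \hline
24&5& $\p{0,9,1,8,2,7,3}$, $\p{4,13,5,17}$, $\p{18,15,10,11}$, $\p{6,12}$, $\p{14,16}$ & $[3^2,5^2,8]$, $[3,5,8^2]$, $[5^2,6,8]$\\ \hline
24&9& $\p{1,6}$, $\p{2,8}$, $\p{3,10}$, $\p{5,11}$, $\p{0,7}$, $\p{4,9}$ & $F_0\in\mathcal V$; $[5^3,9]$, $[3,5^3,6]$, $[3^2,6^3]$, $[3,6^2,9]$\\ \hline
24&9& $\p{1,6}$, $\p{2,8}$, $\p{3,10}$, $\p{5,11}$, $\p{0,7,12}$ & $[3^4,4^3]$, $[4^2,5^2,6]$, $[4,5^4]$\\ \hline
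26&9& $\p{0,12}$, $\p{1,11}$, $\p{2,10}$, $\p{3,9}$, $\p{4,16}$, $\p{5,15}$, $\p{6,14}$, $\p{7,13}$ & $[3^5,5,6]$\\ \hline
30&9& $(0,6,13)$, $(1,7,14)$, $\p{3,8}$, $\p{9,18}$, $\p{5,15}$, $\p{10,20}$, $\p{2,11}$, $\p{12,17}$ & $F_0\in\mathcal V$\\ \hline
30&9& $(0,6,13)$, $(1,7,14)$, $\p{3,8}$, $\p{9,18}$, $\p{5,15}$, $\p{10,20}$, $\p{2,11,16}$ & $[3^6,4^3]$\\ \hline
36&9& $(0,8,17)$, $(1,9,18)$, $(2,7,13)$, $(10,15,21)$, $\p{4,24}$, $\p{5,25}$, $\p{14,26}$, $\p{11,23}$, $\p{3,16}$, $\p{6,19}$ & $F_0\in\mathcal V$\\ \hline
\end{tabular}
\caption{Starters in $\ZZ_{n-w}$. Parentheses denote cycles and angle brackets denote paths. Each unlisted element is a path with one vertex. The set $\mathcal U$ consists of $[2,5^2]$, $[2,10]$, $[2,4,6]$, and $\mathcal V$ consists of $[5,7]$, $[5^3]$, $[12]$, $[5,10]$, $[4,8]$, $[6^2]$, $[6,9]$.}\label{tab:st}
\end{table}

{\sc Small cases.} Each starter in Table~\ref{tab:st} partitions $\ZZ_N$, where $N=n-w$, into cycles and $w$ paths. Each of the differences $1,2,3,4$ occurs $(9-w)/4$ times. Every other difference occurs twice, except that $N/2$ occurs once. Close each path into a cycle through its own vertex of a fixed $w$-set $W$, and take every translate twice. In each listed case, Lemma~\ref{lem:merge} turns these factors into copies of $F$.

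For $w=1$ we are done. Otherwise, what remains is $4K_W$ and $(w-1)/2$ copies of the circulant with differences $1,2,3,4$. Write $F=F_1\cup F_2$, where $F_1$ is the first of
$$[2,3],\quad[5],\quad[3^3],\quad[9],\quad[3,6],\quad[4,5]$$
that has order $w$ and is contained in $F$. Theorem~\ref{thm:circ} decomposes the circulants into $2w-2$ copies of $F_2$. Combine these with a solution for $F_1$ on $W$.
\end{proof}

The main result now follows.

\bigskip

\begin{proofof} \ref{the:main}.
It suffices to treat $\lambda=4$. We show by induction on $n$ that every $F$ is solvable. If $F$ is not generic, apply Theorem~\ref{thm:known}, Lemma~\ref{lem:bip}, or Lemma~\ref{lem:exc}. If $F$ is generic, apply Lemma~\ref{lem:1}, \ref{lem:2}, or \ref{lem:0}, according to the residue of $n$ modulo 3.
\end{proofof}

\section{Conclusion}

The Honeymoon Oberwolfach Problem, and the Oberwolfach Problem for $\lambda K_n$ with $4|\lambda$, have solutions for every order and every choice of tables. Our results do not settle Ringel's original problem, or its Spouse-Avoiding and Spouse-Loving Variants.

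The multiplicity 4 enters the construction at one identifiable place. A post on a triangle has both neighbours on the same side, so it meets every vertex of that side twice. Each pair of sets plays these roles in two phases, which gives multiplicity 4. To reach smaller multiplicities, one would have to subdivide the sides and give different posts different neighbourhoods. The pieces could then no longer be joined in an arbitrary way. The natural next case is $2K_n$, for which $[3^2]$ is a known exception \cite{Gvo}.

\end{document}
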